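\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\arabic*)}}
\newcommand{\form}[1]{{\langle #1 \rangle}}
\newcommand{\witti}[2]{{\mathfrak{i}_{#1}(#2)}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Vishik equivalence for totally singular forms]{Vishik equivalence implies similarity for totally singular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

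\begin{abstract}
Two quadratic forms of the same dimension are \emph{Vishik equivalent} if they have the same isotropy behaviour over every extension of the base field. In characteristic different from 2, this means that their quadrics have isomorphic motives, and Izhboldin showed that it implies similarity in odd dimensions, but not in even dimensions. In this paper, we prove that Vishik equivalent \emph{totally singular} quadratic forms over a field of characteristic 2 are similar in \emph{all} dimensions. This answers a question of Zemkov\'a. We also show that, for any given $r$, it is not enough to compare the forms over extensions involving at most $r$ inseparable quadratic steps. The proof of the main result is an induction which alternates between subspaces of a purely inseparable field extension and subspaces of a plane over a smaller such extension.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

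Let $\phi$ be a quadratic form on a finite-dimensional vector space over a field $F$. Its \emph{isotropy index} $\witti{0}{\phi}$ is the maximal dimension of a subspace on which it vanishes. As $F'$ runs over the field extensions of $F$, the integers $\witti{0}{\phi_{F'}}$ record the fields over which the quadric of $\phi$ acquires points, lines, planes, and so on. They do not change if $\phi$ is replaced by a \emph{similar} form, that is, by one isomorphic to a nonzero scalar multiple of $\phi$. It is a basic problem to decide whether they determine $\phi$ up to similarity.

Suppose first that $\mathrm{char}(F)\neq 2$. Two nondegenerate forms $\phi$ and $\psi$ over $F$ are said to be \emph{Vishik equivalent} if
\begin{equation}\label{eqVishik}
\dim\phi=\dim\psi\quad\text{and}\quad\witti{0}{\phi_{F'}}=\witti{0}{\psi_{F'}}\text{ for every field extension }F'/F.
\end{equation}
By a theorem of Vishik (\cite{Vishik1}, see also \cite{Karpenko,Vishik2}), this holds precisely when the two quadrics have isomorphic Chow motives. Izhboldin proved that Vishik equivalent forms of odd dimension are similar, and found counterexamples in every even dimension $\geq 8$ other than $12$ (\cite{Izhboldin1,Izhboldin2}). Positive results in even dimensions, under restrictions on the base field, were later obtained by Hoffmann (\cite{Hoffmann2}).

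Suppose now that $\mathrm{char}(F)=2$. A quadratic form over $F$ is \emph{totally singular} if it is diagonal, i.e., of the shape $\form{a_1,\hdots,a_n}=\sum a_jX_j^2$. The associated quadrics are nowhere smooth, but condition \eqref{eqVishik} still makes sense, and we again refer to it as Vishik equivalence. It was studied by Zemkov\'a, who asked:

\begin{question}[{\cite[\S 1]{Zemkova}}]\label{Que}
Are Vishik equivalent totally singular quadratic forms necessarily similar?
\end{question}

In fact, the question is posed in \cite{Zemkova} for diagonal forms of degree $p$ in characteristic $p$, and counterexamples are given there for all $p>3$. For quadratic forms, Zemkov\'a gave a positive answer for several families, among them the minimal forms\footnote{Those similar to $\form{1,a_1,\hdots,a_n}$, where $a_1,\hdots,a_n$ are $2$-independent.}, the quasi-Pfister forms and certain quasi-Pfister neighbours. She also showed that Vishik equivalent forms have the same norm field and the same similarity factors. Our main result settles Question \ref{Que} in general.

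\begin{theorem}\label{Maintheorem}
Two totally singular quadratic forms over a field of characteristic $2$ are Vishik equivalent if and only if they are similar.
\end{theorem}

Thus Izhboldin's even-dimensional examples have no totally singular counterparts. One can nevertheless come arbitrarily close to such a counterpart, in the following sense.

\begin{proposition}\label{Propsharp}
For every $r\geq 1$, there exist a field $F$ of characteristic $2$ and non-similar anisotropic totally singular forms $\phi$, $\psi$ of dimension $2^{2r+1}$ over $F$ with the following property: $\witti{0}{\phi_{F'}}=\witti{0}{\psi_{F'}}$ whenever $F'$ is obtained from $F$ by a finite tower consisting of separable extensions and at most $r$ inseparable quadratic extensions.
\end{proposition}

In particular, the \emph{weak} Vishik equivalence of \cite{Zemkova}, which involves only the fields $F(\sqrt a)$, is strictly weaker than Vishik equivalence.

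Let us outline the proof of Theorem \ref{Maintheorem}. An anisotropic totally singular form is determined by its set of values, which is a subspace of a finite extension $K$ of $k=F^2$. We have to show that two such subspaces $V$ and $W$ are proportional, and we argue by induction on $[K:k]$. After adjoining \emph{two} generic isotropic vectors of $V$, the isotropic subspaces of the two forms become subspaces $C$ and $C'$ of a plane over a field of degree $[K:k]/4$. A count of transcendence degrees shows that $C$ and $C'$ inherit enough of the hypothesis. The plane can in turn be regarded as a field of degree $[K:k]/2$ over a rational function field, and the induction hypothesis then leads to the proportionality of $C$ and $C'$. Finally, we use derivations to pass from $C$ and $C'$ back to $V$ and $W$. At several points we need Scully's discovery that the isotropic vectors over the function field of a totally singular quadric give rise to similarity factors of the anisotropic kernel (\cite{Scully1,Scully2}).

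In \S\ref{Subspaces}, we set up the language of subspaces and prove the preliminary results. Proposition \ref{Propsharp} is proved in \S\ref{Example}. The statement which is carried through the induction is formulated in \S\ref{Planes}, where the case of planes is treated, and its proof is completed in \S\ref{Induction}. Theorem \ref{Maintheorem} is deduced in \S\ref{Applications}.\\

\noindent{\bf Notation and Terminology.} From now on, all fields have characteristic 2. We write $K/k$ for a finite field extension with $K^2\subseteq k$. Subspaces of $K$ are $k$-linear subspaces, and subfields of $K$ are assumed to contain $k$. Unadorned tensor products are taken over $k$.

\section{Subspaces of purely inseparable extensions}\label{Subspaces}

The standard references for totally singular forms are \cite{Hoffmann1,HoffmannLaghribi}, and the material in \S\S\ref{Basic}--\ref{Generic} is essentially known. We include proofs, since we need it in a particular form.

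\subsection{Basic notions}\label{Basic}
Let $V$ and $W$ be $k$-subspaces of one-dimensional $K$-vector spaces. We say that they are \emph{similar}, and write $V\sim W$, if some $K$-linear isomorphism carries $V$ onto $W$. The \emph{norm field} $N(V)$ of a subspace $V\subseteq K$ is the subfield generated by the ratios of nonzero elements of $V$. If $V\neq0$, then
\[G(V)=\{a\in K\mid aV\subseteq V\}\]
is a subfield of $N(V)$, and $V$ is a vector space over it.

Let $E$ be a field extension of $k$. The square of every element of $K\otimes E$ lies in $E$. Hence $K\otimes E$ is an Artinian local ring with maximal ideal $\m_E=\{a\mid a^2=0\}$. We write $K_E$ for its residue field; again $K_E^2\subseteq E$. The \emph{depth} of $E$ (for $K$) is the integer $r$ such that $[K:k]=2^r[K_E:E]$. Equivalently, $K\otimes E$ has length $2^r$. Separable extensions have depth $0$. The depth for a subfield of $K$ is at most the depth for $K$. If $E\subseteq E'$, then the depth of $E'$ is at least that of $E$, with equality if and only if $\m_{E'}=\m_E\otimes_EE'$.

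For a subspace $V\subseteq K$, we let $V_E$ be the image of $V\otimes E$ in $K_E$, and we put $V^E=(V\otimes E)\cap\m_E$. We thus have an exact sequence of $E$-vector spaces
\[0\longrightarrow V^E\longrightarrow V\otimes E\longrightarrow V_E\longrightarrow 0,\]
in which $V^E$ is the space of isotropic vectors of the quadratic form $c\mapsto c^2$. Note that $N(V_E)=N(V)_E$. If $E$ has depth $1$, then $\m_E$ is a one-dimensional $K_E$-vector space, and it is the annihilator of each of its nonzero elements. In this case, both of the relations $V_E\sim W_E$ and $V^E\sim W^E$ make sense, relative to $K_E/E$.

\begin{lemma}\label{Lemdescent}
Let $V$ and $W$ be $k$-subspaces of the same dimension in a finite-dimensional $K$-vector space, and let $E/k$ be a field extension. If $\lambda(V\otimes E)\subseteq W\otimes E$ for some nonzero $\lambda\in K\otimes E$, then $W=\mu V$ for some $\mu\in K^*$.
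\begin{proof}
The condition $\mu V\subseteq W$ is a homogeneous system of $k$-linear equations in $\mu\in K$. It has a nonzero solution over $E$, and hence over $k$.
\end{proof}
\end{lemma}

In particular, if $E\subseteq E'$ both have depth $1$, then the relations $V_{E'}\sim W_{E'}$ and $V^{E'}\sim W^{E'}$ descend to $E$.

\subsection{Generic isotropic vectors}\label{Generic}
Let $V\subseteq K$ be a subspace with basis $a_1,\hdots,a_d$, where $d\geq2$, and put $\ell=\sum a_jT_j\in K[T_1,\hdots,T_d]$. By unique factorisation, the polynomial $\ell^2\in k[T_1,\hdots,T_d]$ is reducible over a subfield $M$ of $K$ if and only if $N(V)\subseteq M$. In particular, the affine quadric $X_V=\{\ell^2=0\}\subset\mathbb{A}(V)$ is integral. We write $k(V)$ for its function field, and call the tautological vector $v\in V\otimes k(V)$ the \emph{generic isotropic vector} of $V$. We put $\witti{1}{V}=\dim V^{k(V)}\geq1$.

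\begin{lemma}\label{Lemgeneric}
In the above situation:
\begin{enumerate}
\item $k(V)$ has depth $1$, and $\m_{k(V)}$ is generated by $v$.
\item For a subfield $M$ of $K$, the ring $M\otimes k(V)$ is a field if and only if $N(V)\not\subseteq M$.
\item If $W\subseteq K$ is a subspace with $W^{k(V)}\neq0$, then $N(V)\subseteq N(W)$.
\item For any field extension $E/k$ and any $c\in V^E$, the space $\{y\in V\otimes E\mid cy=0\}$ has dimension at least $\witti{1}{V}$.
\end{enumerate}
\begin{proof}
The ring $M\otimes k(V)$ is the total ring of fractions of $M[T_1,\hdots,T_d]/(\ell^2)$. This gives (1) and (2). Since $W$ is similar to a subspace of $N(W)$, (3) follows from (2) with $M=N(W)$. In (4), we are looking at the kernel of a matrix of regular functions on the integral scheme $X_V$. Its dimension is smallest at the generic point, where it equals $\witti{1}{V}$.
\end{proof}
\end{lemma}

Let $E=k(V)$. For any subspace $W\subseteq K$, put
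\[B(W)=\{\beta\in K_E\mid \beta v\in W^E\}.\]
Thus $B(W)\sim W^E$, and $1\in B(V)$. The next lemma is a form of Scully's theorem (see \cite{Scully1} for the case $W=V$, and \cite{Scully2} for the general case). We prove it using derivations, as these will be needed again in \S\ref{Lifting}.

\begin{lemma}\label{Lemtangent}
Let $E=k(V)$. Then $B(W)V_E\subseteq W_E$ for every subspace $W\subseteq K$. In particular:
\begin{enumerate}
\item $B(V)\subseteq G(V_E)$.
\item If $\dim W_E=\dim V_E$ and $0\neq\beta\in B(W)$, then $W_E=\beta V_E$ and $B(W)\subseteq\beta G(V_E)$.
\end{enumerate}
\begin{proof}
All partial derivatives of $\ell^2$ vanish. Hence, given $a\in V\otimes E$, there is a $k$-derivation $\partial$ of $E$ whose $K$-linear extension to $K\otimes E$ satisfies $\partial v=a$. Let $w=\beta v\in W^E$. Differentiating the equation $vw=0$ gives $v(\beta a+\partial w)=0$. Thus $\beta a\equiv\partial w\pmod{\m_E}$, and $\partial w\in W\otimes E$. This proves the first assertion, and (1) and (2) follow.
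\end{proof}
\end{lemma}

\begin{corollary}\label{Corhalf}
If $2\leq\dim V<[N(V):k]$, then $2\dim V_{k(V)}>\dim V$.
\begin{proof}
Let $E=k(V)$. By Lemma \ref{Lemtangent}, we have $\dim V^E\leq[G(V_E):E]\leq\dim V_E$. If equality holds throughout, then $V_E$ is one-dimensional over $G(V_E)$. In that case, $\dim V_E=[N(V)_E:E]=\frac12[N(V):k]$, and so $\dim V=[N(V):k]$.
\end{proof}
\end{corollary}

\subsection{Duality}\label{Duality}
Let $N$ be a subfield of $K$, and fix a nonzero $k$-linear map $\varepsilon\colon N\to k$. For a subspace $V\subseteq N$, let $V^\perp\subseteq N$ be its orthogonal complement for the nondegenerate pairing $(a,b)\mapsto\varepsilon(ab)$. We have $(\lambda V)^\perp=\lambda^{-1}V^\perp$ for $\lambda\in N^*$. Moreover, a scalar which carries one nonzero subspace of $N$ onto another lies in $N$. Hence two subspaces of $N$ are similar if and only if their complements are.

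\begin{lemma}\label{Lemduality}
Let $V,W\subseteq N$ be subspaces, and let $E$ be an extension of depth $1$ such that $N\otimes E$ is not a field. Then:
\begin{enumerate}
\item $\dim(V^\perp)^E=\frac12[N:k]-\dim V_E$.
\item $V_E\sim W_E$ if and only if $(V^\perp)^E\sim(W^\perp)^E$.
\item $V^E\sim W^E$ if and only if $(V^\perp)_E\sim(W^\perp)_E$.
\end{enumerate}
\begin{proof}
The extension $E$ has depth $1$ for $N$, and we may assume that $K=N$. Then $\m_E$ is its own orthogonal complement in $N\otimes E$, so that $\varepsilon$ induces a perfect pairing $N_E\times\m_E\to E$. Under this pairing, $(V^\perp)^E=(V\otimes E+\m_E)^\perp$ is the annihilator of $V_E$. This gives (1) and (2), and (3) is (2) applied to the complements.
\end{proof}
\end{lemma}

\subsection{A specialisation lemma}
The following lemma converts information about anisotropic kernels into information about isotropic subspaces.

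\begin{lemma}\label{Lemspecialisation}
Let $N$ be a subfield of $K$, let $V,W\subseteq N$ be subspaces of the same dimension $\geq2$, and let $E=k(V)$. Suppose that
\[V_E\neq N_E,\qquad \dim V_E=\dim W_E,\qquad V_{k(N)}\sim W_{k(N)}.\]
Then $V^E\sim W^E$.
\begin{proof}
We may assume that $K=N$. Let $(v,\delta,t)$ be the tautological point of $\mathbb{A}(V)\times\mathbb{A}(N)\times\mathbb{A}^1$, and put $x=v+t\delta$. Let $R$ be the local ring of the hypersurface $x^2=0$ at the generic point of the integral divisor $t=0$. It is a discrete valuation ring with uniformiser $t$ and residue field $E'=E(\delta)$. Its fraction field $Q=k(N)(v,t)$ is purely transcendental over $k(N)$, with $x$ as the generic isotropic vector of $N$.

The finite $R$-algebra $\mathcal{O}=(N\otimes R)/(x)$ has generic fibre $N_Q$ and special fibre $N_{E'}$. Both are fields of degree $\frac12[N:k]$. Hence $\mathcal O$ is free over $R$, and is a discrete valuation ring with uniformiser $t$. For a subspace $Y\subseteq N$, let $\overline Y$ be the image of $Y_Q\cap\mathcal O$ in $N_{E'}$, so that $\dim\overline Y=\dim Y_Q\leq\dim Y$. By hypothesis, $W_Q=\lambda V_Q$ for some $\lambda\in N_Q^*$. After multiplying by a power of $t$, we may take $\lambda\in\mathcal{O}^*$. Therefore $\overline V\sim\overline W$.

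We claim that $\overline Y$ contains $Y_{E'}+\delta B(Y)$. It clearly contains $Y_{E'}$. Let $c=\beta v\in Y^E$, and lift the coordinates of $c$ and $\beta$ to the local ring of $\mathbb{A}(V)$ along $X_V$, which maps to $R$. The lifts satisfy $c\equiv\beta v$ modulo $v^2=t^2\delta^2$. Since $v=t\delta$ in $\mathcal{O}$, the element $c/t$ lies in $Y_Q\cap\mathcal O$ and reduces to $\beta\delta$. This proves the claim.

Choose $0\neq\beta\in B(W)$. Write $G$, $B_1$ and $B_2$ for the extensions to $E'$ of $G(V_E)$, $B(V)$ and $\beta^{-1}B(W)$. Then $G=G(V_{E'})$, and Lemma \ref{Lemtangent} shows that $B_1,B_2\subseteq G$ and $W_{E'}=\beta V_{E'}$. As $V_E\neq N_E$, the generic element $\delta$ does not lie in $V_{E'}$, and so $V_{E'}\cap\delta G=0$. Counting dimensions, we obtain
\[\overline V=V_{E'}\oplus\delta B_1,\qquad\beta^{-1}\overline W=V_{E'}\oplus\delta B_2.\]
The spaces $B_1$ and $B_2$ have the same dimension. If they are not both equal to $G$, then $V_{E'}$ is the largest $G$-subspace of each of the displayed spaces. A scalar carrying the first onto the second then lies in $G(V_{E'})=G$, and carries $B_1$ onto $B_2$. In either case $B_1\sim B_2$, and the result follows by descent to $E$.
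\end{proof}
\end{lemma}

\subsection{Translation to quadratic forms}\label{Dictionary}
Let $F$ be a field, and let $k=F^2$. The set $D(\phi)$ of values of a totally singular form $\phi$ over $F$ is a finite-dimensional $k$-subspace of $F$. The assignment $\phi\mapsto D(\phi)$ is a bijection from the isomorphism classes of anisotropic totally singular forms to the set of all such subspaces (\cite[\S 2]{Hoffmann1}). Similar forms correspond to proportional subspaces.

Let $\phi$ be anisotropic, and let $K\subseteq F$ be a finite extension of $k$ containing $V=D(\phi)$. If $F'/F$ is a field extension and $E=(F')^2$, then $K_E$ is the compositum of $K$ and $E$ in $F'$, and $V_E=D(\phi_{F'})$. Consequently,
\begin{equation}\label{eqdictionary}
\witti{0}{\phi_{F'}}=\dim V-\dim V_E.
\end{equation}
Every field extension $E$ of $k$ arises in this way, with $F'=E^{1/2}$.

\section{A family of examples}\label{Example}

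Before turning to the main theorem, we prove Proposition \ref{Propsharp}. The construction rests on the following observation. If $V$ and $W$ are subspaces of $K$ and $\mu\in K^*$, then $\mu^2\in k$, and so
\begin{equation}\label{eqswap}
\mu(V+\mu W)=W+\mu V.
\end{equation}
The subspaces $V\oplus W$ and $W\oplus V$ of $K\oplus K$ therefore have similar images modulo every line other than the two coordinate axes. This configuration will reappear in the proof of Proposition \ref{Propplane}.

\begin{proof}[Proof of Proposition \ref{Propsharp}]
Let $F=\mathbb{F}_2(a,b,c_1,d_1,\hdots,c_r,d_r)$ be a rational function field, and let $k=F^2$. Put $K_0=k(a,b)$, $V_0=k+ka$ and $W_0=k+kb$. For $1\leq j\leq r$, put $K_j=K_{j-1}(c_j,d_j)$ and
\[V_j=K_{j-1}\oplus c_jV_{j-1}\oplus d_jW_{j-1},\qquad W_j=K_{j-1}\oplus c_jW_{j-1}\oplus d_jV_{j-1}.\]
These subspaces of $K_j$ have dimension $2^{2j+1}$.

We claim that $\dim(V_j)_E=\dim(W_j)_E$ whenever $E$ has depth $\leq j$ for $K_j$. This is clear for $j=0$. Let $j\geq1$, and put $M=(K_{j-1})_E$. If $1,c_j,d_j$ are linearly independent over $M$, then the claim is immediate. If not, then $[(K_j)_E:M]\leq2$, so that $E$ has depth $\leq j-1$ for $K_{j-1}$. The quotients $(V_j)_E/M$ and $(W_j)_E/M$ then lie in the space $(M+Mc_j+Md_j)/M$, which has dimension at most $1$ over $M$. If the classes of $c_j$ and $d_j$ are both nonzero, then the claim follows from \eqref{eqswap}, applied to $M/E$. Otherwise, it follows from the induction hypothesis.

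Now let $E_j=k(a,c_1,\hdots,c_j)\subseteq K_j$, and let $\Delta_j=\dim(V_j)_{E_j}-\dim(W_j)_{E_j}$. For $j\geq 1$, the $E_j$-span of $V_j$ is $K_{j-1}(c_j)\oplus d_jE_jW_{j-1}$, and similarly with $V$ and $W$ interchanged. Hence $\Delta_j=-\Delta_{j-1}$. Since $\Delta_0=-1$, the subspaces $V_r$ and $W_r$ are not similar.

In a tower of fields, a separable step does not change the depth, and a quadratic step raises it by at most $1$. By \eqref{eqdictionary}, the forms with value sets $V_r$ and $W_r$ have the required property.
\end{proof}

\begin{remark}
For $r=1$, the two forms are
\[\form{1,a,b,ab}\perp c_1\form{1,a}\perp d_1\form{1,b}\quad\text{and}\quad\form{1,a,b,ab}\perp c_1\form{1,b}\perp d_1\form{1,a}.\]
Up to similarity, they are complementary halves of a $4$-fold quasi-Pfister form. They are thus analogues of the half-neighbours which provide non-similar Vishik equivalent forms in characteristic $\neq2$ (cf.\ \cite{Izhboldin1}).
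\end{remark}

\section{The inductive statement and subspaces of a plane}\label{Planes}

\subsection{The inductive statement}
Let $V,W\subseteq K$ be subspaces of the same dimension, and let $E$ be an extension of depth $1$. We say that $V$ and $W$ \emph{agree over} $E$ if
\[V^E\sim W^E\qquad\text{or}\qquad V_E\sim W_E.\]
Either relation implies that $\dim V^E=\dim W^E$, and the first holds trivially when $V^E=W^E=0$. Given a subfield $M$ of $K$, we say that $E$ is \emph{$M$-admissible} if it has depth $1$ and $M\otimes E$ is a field. We will prove:

\begin{theorem}\label{Thminductive}
Let $M$ be a subfield of $K$, and let $V,W\subseteq K$ be subspaces of the same dimension with $N(V)\not\subseteq M$. Suppose that:
\begin{enumerate}
\item[$\mathrm{(a)}$] $V$ and $W$ agree over every $M$-admissible extension of $k$.
\item[$\mathrm{(b)}$] $V^{k(V)}\sim W^{k(V)}$.
\end{enumerate}
Then $V\sim W$.
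\end{theorem}

Only the case $M=k$ is needed for Theorem \ref{Maintheorem}, but other subfields arise in the course of the induction.

\subsection{Subspaces of a plane}
Let $L/k$ be a finite extension with $L^2\subseteq k$, let $P$ be a two-dimensional $L$-vector space, and let $C,C'\subseteq P$ be $k$-subspaces of the same dimension. Let $E/k$ be a field extension such that $L\otimes E$ is a field, and let $z$ be a line in the $(L\otimes E)$-vector space $P\otimes E$. We write $C\cap z$ for $(C\otimes E)\cap z$, and $C/z$ for the image of $C\otimes E$ in $(P\otimes E)/z$. We say that $C$ and $C'$ \emph{agree at} $z$ if
\[C\cap z\sim C'\cap z\qquad\text{or}\qquad C/z\sim C'/z.\]
The \emph{generic line} of $C$ is the line spanned by the generic vector of $C$ over the function field of the affine space $\mathbb{A}(C)$.

\begin{proposition}\label{Propplane}
Assume that Theorem \ref{Thminductive} holds, over all base fields, for extensions of degree $2[L:k]$. In the above situation, suppose that $C$ spans $P$ over $L$, and that there is a line $z_0\subset P$ such that:
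\begin{enumerate}
\item[$\mathrm{(a')}$] For every $E$ as above, $C$ and $C'$ agree at all lines of $P\otimes E$ other than $z_0\otimes E$.
\item[$\mathrm{(b')}$] $C\cap z\sim C'\cap z$, where $z$ is the generic line of $C$.
\end{enumerate}
Then $C'=\mu C$ for some $\mu\in L^*$.
\begin{proof}
Let $t$ be a variable, and put $s=t^2$. Choosing a basis, we identify $P$ with $L+Lt$. Then $P\otimes k(s)$ is identified with the field $L(t)$, which has degree $2[L:k]$ over $k(s)$. We will apply Theorem \ref{Thminductive} to this extension, the subfield $M=L(s)$, and the subspaces $V=C\otimes k(s)$ and $W=C'\otimes k(s)$. Since $C$ spans $P$, we have $N(V)\not\subseteq M$.

Let $E$ be an $M$-admissible extension of $k(s)$. Then $L\otimes E$ is a field containing a square root of $s$, and the maximal ideal of $L(t)\otimes_{k(s)}E=P\otimes E$ is the line $z$ spanned by $\sqrt s+t$. As $\sqrt s$ is transcendental over $L$, we have $z\neq z_0\otimes E$. Moreover, $V^E=C\cap z$ and $V_E=C/z$, and similarly for $W$. Thus (a) follows from $\mathrm{(a')}$.

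Next, write the generic isotropic vector of $V$ as $a+bt$. We have $s=a^2/b^2$, so its coordinates in a basis of $C$ generate the function field of $X_V$ over $k$. This field has transcendence degree $\dim C$ over $k$. It is therefore the function field of $\mathbb A(C)$, and the corresponding line $z$ is the generic line of $C$. Thus (b) follows from $\mathrm{(b')}$. We conclude that
\begin{equation}\label{eqlambda}
C'\otimes k(s)=\lambda\big(C\otimes k(s)\big)\quad\text{for some }\lambda\in L(t)^*.
\end{equation}

By Lemma \ref{Lemdescent}, we may now assume that $k$ is separably closed. Write $\lambda=\alpha+\beta t$ with $\alpha,\beta\in L(s)$. If $\beta=0$, then the same lemma finishes the proof. Suppose that $\beta\neq0$. Then the rational function $\lambda^2=\alpha^2+\beta^2s\in k(s)$ has nonzero derivative $\beta^2$. Every nonlinear irreducible polynomial in $k[s]$ lies in $k[s^2]$, and so $\lambda^2$ has odd order at some rational point of $\mathbb{P}^1_k$. Its divisor has degree $0$, and all non-rational closed points have even degree. Hence there are at least two such rational points.

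If $s_0\in k$ is one of them, then $s_0$ is a square in $L$. Otherwise $t^2+s_0$ would be irreducible in $L[t]$, and the order of $\lambda^2$ at $s_0$ would be even. It follows that $\lambda$ has odd order at two distinct rational points of the projective $t$-line over $L$. A change of basis of $P$ replaces $t$ by a fractional linear transform. This preserves the field $k(t^2)$ and multiplies both sides of \eqref{eqlambda} by a common factor. We may therefore assume that the two points are $0$ and $\infty$.

Let $z_1=Lt$ and $z_2=L$. Consider the leading coefficients at $t=0$ of the nonzero elements of $C\otimes k(s)$. For the elements of even order, these are exactly the nonzero elements of $C/z_1$. For those of odd order, they are exactly the nonzero elements of $C\cap z_1$. (Here $P/z_1$ and $z_1$ are identified with $L$.) The same holds for $C'$, and at $t=\infty$ with $z_2$ in place of $z_1$ and the parities reversed. Hence \eqref{eqlambda} gives
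\begin{equation}\label{eqcross}
C\cap z_j\sim C'/z_j,\qquad C/z_j\sim C'\cap z_j\qquad(j=1,2).
\end{equation}
In particular, the dimensions of the four spaces $C\cap z_j$, $C'\cap z_j$ add up to $\dim C+\dim C'$. This forces
\[C=Y_1+Y_2t,\qquad C'=Y_1'+Y_2't\]
for some subspaces $Y_j,Y_j'\subseteq L$. By \eqref{eqcross}, we have $Y_1\sim Y_2'$ and $Y_2\sim Y_1'$. At least one of $z_1,z_2$ is different from $z_0$, and so $\mathrm{(a')}$ gives $Y_1\sim Y_1'$ or $Y_2\sim Y_2'$. All four subspaces are therefore similar.

Rescaling $t$, we may assume that $Y_1=Y_2$. Then $C\otimes k(s)$ is stable under multiplication by $t$. By \eqref{eqlambda}, so is $C'\otimes k(s)$, whence $Y_1'=Y_2'$. Since $Y_1'\sim Y_1$, we get $C'=\mu C$ for some $\mu\in L^*$.
\end{proof}
\end{proposition}

\section{Proof of the inductive statement}\label{Induction}

We prove Theorem \ref{Thminductive} by induction on $[K:k]$ and, for a fixed value of this degree, on $d=\dim V$. Note that $d\geq 2$, and that the statement is vacuous if $K=k$.

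By Lemma \ref{Lemgeneric}, the extension $k(V)$ is $M$-admissible, and (a) implies that $N(V)\subseteq N(W)$. Then $k(W)$ is also $M$-admissible, and the reverse inclusion follows in the same way. We write $N$ for the common norm field. After scaling, we may assume that $V,W\subseteq N$.

\subsection{The case where $V_{k(V)}=N_{k(V)}$}
In this case, $d>\frac12[N:k]$. Let $U=V^\perp$ and $U'=W^\perp$ be the complements in $N$. Their common dimension is less than $\frac12[N:k]$, and it suffices to show that $U\sim U'$. We may assume that they are nonzero.

The subspaces $U$ and $U'$ agree over every $M$-admissible extension $E$. This is trivial if $N\otimes E$ is a field, and follows from (a) and Lemma \ref{Lemduality} otherwise. By (b) and the same lemma, we also have
\begin{equation}\label{eqdual}
U_{k(V)}\sim U'_{k(V)}.
\end{equation}

Suppose first that $N(U)\subseteq M$. Then $U^E=0$ for all $M$-admissible $E$. It follows that $N(U')\subseteq M$, since otherwise we could take $E=k(U')$. We may thus rescale $U$ and $U'$ so that they lie in $M$. As $M\otimes k(V)$ is a field, \eqref{eqdual} and Lemma \ref{Lemdescent} give $U\sim U'$.

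Suppose now that $N(U)\not\subseteq M$. Since $d>\frac12[N:k]$, there is a nonzero vector in $V^{k(N)}$, and it generates the maximal ideal of $N\otimes k(N)$. The multiplication morphism $\mathbb{A}(N)\times X_V\to X_N$ is therefore dominant. In other words, $k(N)$ embeds over $k$ in a purely transcendental extension of $k(V)$. All these fields have depth $1$, so \eqref{eqdual} implies that $U_{k(N)}\sim U'_{k(N)}$.

Now $k(U)$ is $M$-admissible, and $U_{k(U)}\neq N_{k(U)}$ for dimension reasons. Lemma \ref{Lemspecialisation} therefore shows that $U^{k(U)}\sim(U')^{k(U)}$. The pair $(U,U')$ thus satisfies (a) and (b). Since $\dim U<d$, the induction hypothesis gives $U\sim U'$.

\subsection{Two generic isotropic vectors}\label{Twovectors}
For the rest of the section, we assume that $V_{k(V)}\neq N_{k(V)}$. Put
\[k_1=k(V),\qquad V_1=V_{k_1},\qquad G=G(V_1),\qquad i=\witti{1}{V},\qquad d_1=\dim V_1=d-i.\]
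By Lemma \ref{Lemtangent}, we have $[G:k_1]\geq i$. Any $G$-subspace of $K_{k_1}$ of dimension $1$ or $2$ over $G$ is similar to a field, and hence to its own norm field. Since $V_1$ is a proper subspace of its norm field $N_{k_1}$, it follows that $\dim_GV_1\geq3$.

The product $X_V\times X_V$ is integral, because $d_1\geq2$. Let $E$ be its function field, and let $v,v'\in V\otimes E$ be the two tautological vectors. We identify $k_1$ with the subfield generated by the coordinates of $v$. Then $E$ is purely transcendental over $k_1(V_1)$, and the image of $v'$ in $V_1\otimes_{k_1}E$ is the generic isotropic vector of $V_1$. By Lemma \ref{Lemgeneric}, $E$ has depth $2$, the ideal $\m_E$ is generated by $v$ and $v'$, and $G\otimes_{k_1}E$ is a field.

Put $d_2=\dim V_E$. Corollary \ref{Corhalf}, applied to $V_1$, gives
\begin{equation}\label{eqd2}
2d_2>d_1.
\end{equation}
Since $V_E$ is a vector space over $G\otimes_{k_1}E$ and $\dim_GV_1\geq3$, it follows that
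\begin{equation}\label{eqd2i}
d_2\geq2i,\quad\text{with equality only if }[G:k_1]=i\text{ and }d_1=3i.
\end{equation}

Write $A=K\otimes E$, $I=\m_E$ and $L=A/I$. We denote the class in $L$ of an element $a\in A$ by $\overline a$. The ring $A$ has length $4$, while $I^2=vv'A$ and $I^3=0$. Consequently, $I^2\cong L$, and $P=I/I^2$ is a plane over $L$ with basis $v,v'$. If $c\in I\setminus I^2$, then $cA$ is the preimage in $I$ of the line spanned by $c$. Since $c^2=0$, a comparison of lengths shows that $cA$ is also the annihilator of $c$. These statements remain true over any extension $E'$ of $E$ such that $L\otimes_EE'$ is a field.

\begin{lemma}\label{Leminjective}
We have $V^E\cap I^2=W^E\cap I^2=0$ and $\dim W_E=d_2$.
\begin{proof}
By Lemma \ref{Lemtangent}, there is a nonzero $\beta\in K_{k_1}$ with $W_{k_1}=\beta V_1$ and $B(W)\subseteq\beta G$. The first relation gives $\dim W_E=d_2$. An element of $W^E\cap I^2$ lies in $W^E\cap vA=W^{k_1}\otimes_{k_1}E$. It therefore has the form $\beta gv$, with $g\in G\otimes_{k_1}E\subseteq A/vA$. Since it lies in $vv'A$, the element $g$ is nilpotent, and so $g=0$. The same argument applies to $V$.
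\end{proof}
\end{lemma}

Let $C$ and $C'$ be the images of $V^E$ and $W^E$ in $P$. By the lemma, these are $E$-subspaces of dimension $d-d_2$. Moreover, $C$ spans $P$, as it contains $v$ and $v'$.

\subsection{Comparison of the isotropic subspaces}
The hypotheses of Theorem \ref{Thminductive} only concern extensions of depth $1$. The next lemma is what allows us to apply them over $E$.

\begin{lemma}\label{Lemhorizontal}
Let $E'/E$ be a field extension such that $L\otimes_EE'$ is a field. Let $z\subset P\otimes_EE'$ be a line such that $C\cap z$ or $C'\cap z$ is nonzero. Then there is a field $k\subseteq E_0\subseteq E'$ of depth $1$ such that $\m_{E_0}\otimes_{E_0}E'$ is the preimage of $z$ in $\m_{E'}$.
\begin{proof}
We first note that $\witti{1}{W}\geq i$. Indeed, (a) gives $\witti{1}{W}=\dim V^{k(W)}$, and this is at least $i$ by Lemma \ref{Lemgeneric} (4), applied to a nonzero vector in $V^{k(W)}$.

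Let $J$ be the preimage of $z$. By assumption, one of the subspaces $V,W$, say $Y$, satisfies $(Y\otimes E')\cap J\neq0$. By Lemma \ref{Leminjective}, every nonzero element of this intersection generates $J$ and has annihilator $J$. Lemma \ref{Lemgeneric} (4) then shows that the intersection has dimension at least $i$.

Fix a $k$-subspace $Y_0\subseteq Y$ of dimension $d-i+1=d_1+1$. By the above, $J$ has a generator $c\in Y_0\otimes E'$. We normalise it so that one of its coordinates is $1$, and let $E_0$ be the field generated over $k$ by its coordinates. It suffices to show that $E_0$ has depth $1$, since $c$ then generates $\m_{E_0}$.

The field $E_0$ is the residue field of a point on the integral projective quadric associated with $Y_0$, which has dimension $d_1-1$. If this is the generic point, then $E_0$ has depth $1$ by Lemma \ref{Lemgeneric} (1). We may therefore assume that
\[\mathrm{trdeg}_kE_0\leq d_1-2.\]
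The depth of $E_0$ is positive, since $0\neq c\in\m_{E_0}$, and it is at most the depth of $E'$, which is $2$. Suppose that it equals $2$. Then $V^{E'}=V^{E_0}\otimes_{E_0}E'$. This space has dimension $d-d_2$ and contains $v$ and $v'$. Writing these two vectors in a basis of $V^{E_0}$, we see that
\[2(d-1)=\mathrm{trdeg}_kE\leq\mathrm{trdeg}_kE_0+2(d-d_2)\leq d_1-2+2(d-d_2).\]
Hence $2d_2\leq d_1$, contradicting \eqref{eqd2}.
\end{proof}
\end{lemma}

\begin{lemma}\label{LemC}
We have $C'=\mu C$ for some $\mu\in L^*$.
\begin{proof}
Since $2[L:E]=\frac12[K:k]$, the induction hypothesis allows us to apply Proposition \ref{Propplane} over the base field $E$. We have to define $z_0$ and verify $\mathrm{(a')}$ and $\mathrm{(b')}$.

As $M\otimes k_1$ is a field, $E$ has depth at most $1$ for $M$. The maximal ideal of $M\otimes E$ is therefore generated by one element $m$, possibly zero. If $m\notin I^2$, let $z_0$ be the line which it spans in $P$. Otherwise, let $z_0$ be any line.

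Let $E'/E$ be such that $L\otimes_EE'$ is a field, and let $z\neq z_0\otimes_EE'$ be a line. If $C\cap z=C'\cap z=0$, then $C$ and $C'$ agree at $z$. If not, let $E_0$ be as in Lemma \ref{Lemhorizontal}, and let $J=\m_{E_0}\otimes_{E_0}E'$.

We claim that $E_0$ is $M$-admissible. Otherwise, $M\otimes E_0$ contains a nonzero nilpotent element $m_0$. This element generates $\m_{E_0}$, and hence $J$. On the other hand, $M_E\otimes_EE'$ is a subring of the field $L\otimes_EE'$, so that $E'$ and $E$ have the same depth for $M$. This depth must be $1$, and so $m_0$ is a unit multiple of $m$. Thus $z=z_0\otimes_EE'$, a contradiction.

By (a), there is now a unit $\lambda\in K\otimes E_0$ such that either
\[\lambda\big((V\otimes E')\cap J\big)=(W\otimes E')\cap J\qquad\text{or}\qquad\lambda\big(V\otimes E'+J\big)=W\otimes E'+J.\]
In the first case, $C\cap z\sim C'\cap z$. In the second, intersecting with $\m_{E'}$ gives $C/z\sim C'/z$. This proves $\mathrm{(a')}$.

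Finally, the generic line of $C$ is spanned by the generic vector $c$ of the $E$-vector space $V^E$. This is a point of $X_V$ which specialises to $v$, and so it lies over the generic point of $X_V$. Its coordinates thus generate a field $E_0\cong k(V)$, and $c$ generates $\m_{E_0}$. By (b), we are in the first of the two cases above. This proves $\mathrm{(b')}$.
\end{proof}
\end{lemma}

\subsection{Lifting the similarity}\label{Lifting}
Choose a unit $\lambda\in A$ lifting the element $\mu$ of Lemma \ref{LemC}, and put
\[\bV=V\otimes E,\qquad\bW=\lambda^{-1}(W\otimes E).\]
Then $\bV\cap I$ and $\bW\cap I$ both map isomorphically onto $C$. There is therefore an $E$-linear map $f\colon\bV\cap I\to L$ such that
\[c+f(c)vv'\in\bW\quad\text{for all }c\in\bV\cap I.\]
Multiplying $\lambda$ by $1+\alpha v'+\alpha'v$, where $\alpha,\alpha'\in A$ lift $f(v),f(v')$, we may assume that $v,v'\in\bW$. We will show that
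\begin{equation}\label{eqgoal}
\bW=(1+\kappa vv')\bV\quad\text{for some }\kappa\in L.
\end{equation}
By Lemma \ref{Lemdescent}, this will complete the proof of Theorem \ref{Thminductive}.

As in Lemma \ref{Lemtangent}, each $a\in\bV$ determines a unique $k$-derivation $\partial_a$ of $E$ whose $K$-linear extension to $A$ satisfies $\partial_av=a$ and $\partial_av'=0$. It preserves $\bV$ and $W\otimes E$. Put $\eta_a=\lambda^{-1}\partial_a\lambda$, which depends $E$-linearly on $a$. Then the operator $\nabla_a=\partial_a+\eta_a$ preserves $\bW$. In particular,
\begin{equation}\label{eqeta}
a+\eta_av\in\bW,\qquad\eta_av'\in\bW.
\end{equation}
More generally, if $c\in\bV$ and $\gamma\in L$ satisfy $c+\gamma vv'\in\bW$, then applying $\nabla_a$ gives
\begin{equation}\label{eqnabla}
\partial_ac+\eta_ac+\gamma av'\in\bW+I^2.
\end{equation}
Interchanging the roles of $v$ and $v'$, we obtain derivations $\partial'_a$ and elements $\eta'_a$ with the analogous properties.

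Define
\[B=\{\beta\in L\mid\beta v\in C\},\qquad B'=\{\beta\in L\mid\beta v'\in C\}.\]
These $E$-subspaces of $L$ contain $1$. They are isomorphic to $\bV\cap vA$ and $\bV\cap v'A$, and so have dimension $i$. Let $S=G(B)\subseteq B$ and $S'=G(B')\subseteq B'$ be their stabilisers in $L$.

\begin{lemma}\label{Lemstep1}
The spaces $\bV\cap vA$ and $\bV\cap v'A$ are contained in $\bW$. Moreover, $\overline{\eta_a}\in S'$ and $\overline{\eta'_a}\in S$ for all $a\in\bV$.
\begin{proof}
By \eqref{eqeta}, we have $\overline{\eta_a}\in B'$ for all $a$. The space $\bV\cap v'A$ has a basis defined over the subfield of $E$ generated by the coordinates of $v'$, and every $\partial_a$ vanishes on that subfield. Let $c$ be a member of such a basis, and let $\beta v'$ be its image in $C$, so that $0\neq\beta\in B'$. Then \eqref{eqnabla} gives
\[\overline{\eta_a}\beta+f(c)\overline a\in B'\quad\text{for all }a\in\bV.\]
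Hence $f(c)V_E\subseteq B'+\beta B'$. The right-hand side has dimension less than $2i$, since $\beta\in B'\cap\beta B'$. By \eqref{eqd2i}, we must have $f(c)=0$, and then $\overline{\eta_a}\beta\in B'$. As the elements $\beta$ span $B'$, this proves the assertions about $\bV\cap v'A$ and $\eta_a$. The others follow by symmetry.
\end{proof}
\end{lemma}

\begin{lemma}\label{Lemstep2}
We have $\bV\subseteq\bW+I^2$.
\begin{proof}
For $a\in\bV$, let $\delta(a)\in P/C$ be the class of any $y\in I$ with $a+y\in\bW$. Such elements exist by \eqref{eqeta}, and their class is well defined. Explicitly,
\[\delta(a)=\overline{\eta_a}v+C=\overline{\eta'_a}v'+C.\]
The map $\delta$ is $E$-linear and vanishes on $\bV\cap I$, so we may view it as a map on $V_E$. We have to show that it is zero. By Lemma \ref{Lemstep1}, its image lies in $(Sv'+C)/C$. Since $v'\in C$, its rank is strictly less than $[S:E]$.

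Let $g\in S$, and let $c\in\bV\cap vA$ be the element with image $gv$ in $C$. For $a\in\bV$, the vector $\partial_ac\in\bV$ has class $g\overline a$ in $L$. Hence $V_E$ is a vector space over the field $S$. By Lemma \ref{Lemstep1}, we have $c\in\bW$, and so $\partial_ac+\eta_ac\in\bW$. This means that
\[\delta(g\overline a)=g\overline{\eta_a}v+C.\]
If $\delta(\overline a)=0$, then $\overline{\eta_a}\in B$. In this case $g\overline{\eta_a}\in B$ as well, and so $\delta(g\overline a)=0$. The kernel of $\delta$ is therefore an $S$-subspace of $V_E$, and the rank of $\delta$ is a multiple of $[S:E]$. It follows that $\delta=0$.
\end{proof}
\end{lemma}

The spaces $\bV$ and $\bW$ have the same dimension, and both meet $I^2$ trivially. Lemma \ref{Lemstep2} thus shows that $f$ extends to an $E$-linear map $f\colon\bV\to L$ such that
\[\bW=\{c+f(c)vv'\mid c\in\bV\}.\]
Assertion \eqref{eqgoal} says that $f(c)=\kappa\overline c$ for some $\kappa\in L$ and all $c\in\bV$. In view of \eqref{eqd2i}, there are two cases to consider.

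\begin{lemma}\label{Lemstep3}
Assertion \eqref{eqgoal} holds if $d_2>2i$.
\begin{proof}
Let $\bV_0=\{a\in\bV\mid\overline{\eta_a}=0\}$. This subspace has codimension at most $i$ in $\bV$, so its image in $V_E$ has dimension greater than $i$. For $a\in\bV_0$, we have $\eta_av'\in\bW\cap I^2=0$, and so $\eta_a=\zeta_av'$ for some $\zeta_a\in A$. Since $\bW+I^2=\bV+I^2$, relation \eqref{eqnabla} becomes
\begin{equation}\label{eqzeta}
\overline{\zeta_a}\,\overline c+f(c)\overline a\in B'\quad\text{for all }a\in\bV_0,\ c\in\bV.
\end{equation}
Fix $a_0\in\bV_0$ with $\overline{a_0}\neq0$, and put $\kappa=\overline{\zeta_{a_0}}/\overline{a_0}$ and $h(c)=f(c)+\kappa\overline c$. By \eqref{eqzeta}, $h$ takes values in $\overline{a_0}^{\,-1}B'$. The image of $\ker h$ in $V_E$ therefore also has dimension greater than $i$.

We now rewrite \eqref{eqzeta} as
\[(\overline{\zeta_a}+\kappa\overline a)\overline c+h(c)\overline a\in B'.\]
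Recall that $\dim B'=i$. Letting $c$ run over $\ker h$, we find that $\overline{\zeta_a}+\kappa\overline a=0$ for all $a\in\bV_0$. Letting $a$ run over $\bV_0$, we then find that $h(c)=0$ for all $c\in\bV$, as required.
\end{proof}
\end{lemma}

\begin{lemma}\label{Lemstep4}
Assertion \eqref{eqgoal} holds if $d_2=2i$.
\begin{proof}
By \eqref{eqd2i}, we have $[G:k_1]=i$ and $d_1=3i$. Since $d_2\geq2$, the scheme $X_V\times X_V\times X_V$ is integral. Let $E'\supseteq E$ be its function field, let $u$ be the third tautological vector, and put $A'=K\otimes E'$ and $\bV'=V\otimes E'$. We first show that
\begin{equation}\label{eqthree}
\bV'\cap(vA'+v'uA')=\bV'\cap vA'.
\end{equation}
The kernel of $V_1\otimes_{k_1}E\to V_E$ is a vector space over $G\otimes_{k_1}E$ which contains $v'$ and has dimension $d_1-d_2=i$ over $E$. It therefore equals $(G\otimes_{k_1}E)v'$. If $y$ lies in the left-hand side of \eqref{eqthree}, then its image in $A'/vA'$ thus has the form $gv'$, with $g\in G\otimes_{k_1}E'$. This image is a multiple of $v'u$, and the annihilator of $v'$ in $A'/vA'$ is generated by $v'$. Hence $g$ is nilpotent. But $V_E$ has dimension $2$ over $G\otimes_{k_1}E$, so Lemma \ref{Lemgeneric} (2), applied to $V_E$, shows that $G\otimes_{k_1}E'$ is a field. Thus $g=0$, which proves \eqref{eqthree}.

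Permuting the three factors, we deduce that $\bV'\cap(uA'+vv'A')=\bV'\cap uA'$. Every element of $(\bW\otimes_EE')\cap uA'$ is therefore of the form $c+f(c)vv'$ with $c\in\bV'\cap uA'$. Both of these intersections have dimension $i$, by (b). Hence all vectors $c\in\bV'\cap uA'$ occur. Taking $c=u$ and multiplying by $u$, we get $uf(u)vv'=0$, that is, $\overline uf(u)=0$ in $L\otimes_EE'$.

The quadratic polynomial $c\mapsto\overline cf(c)$ on $\bV$, which has coefficients in $L$, thus vanishes at the generic point of the integral $E$-quadric $c^2=0$. Taking coordinates in an $E$-basis of $L$, we see that it equals $\kappa c^2=\kappa\overline c^{\,2}$ for some $\kappa\in L$. Cancelling the nonzero linear form $\overline c$ in the polynomial ring over $L$, we obtain $f(c)=\kappa\overline c$.
\end{proof}
\end{lemma}

This completes the proof of Theorem \ref{Thminductive}.

\section{The main theorem}\label{Applications}

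We can now prove the following slightly more precise form of Theorem \ref{Maintheorem}.

\begin{theorem}\label{Thmsubspaces}
Let $V,W\subseteq K$ be subspaces of the same dimension. The following are equivalent:
\begin{enumerate}
\item $V\sim W$.
\item $\dim V_E=\dim W_E$ for every field extension $E$ of $k$.
\item $V_E\sim W_E$ for every field extension $E$ of $k$ of depth $1$.
\end{enumerate}
\begin{proof}
Clearly (1) implies (2) and (3). Assume (3). To prove (1), we may suppose that $\dim V\geq2$. Lemma \ref{Lemgeneric} (3) shows that $V$ and $W$ have the same norm field $N$, and we may assume that $V,W\subseteq N$.

If $V_{k(V)}\neq N_{k(V)}$, then $V^{k(V)}\sim W^{k(V)}$ by Lemma \ref{Lemspecialisation}. Theorem \ref{Thminductive}, with $M=k$, then gives $V\sim W$. In the remaining case, we pass to the complements in $N$. By Lemma \ref{Lemduality}, we have $(V^\perp)^E\sim(W^\perp)^E$ for every $E$ of depth $1$; both spaces are zero if $N\otimes E$ is a field. It follows that $V^\perp\sim W^\perp$. This is trivial if $\dim V^\perp\leq1$, and is Theorem \ref{Thminductive} otherwise. Hence $V\sim W$.

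Finally, we prove that (2) implies (1) by induction on $[K:k]$, the case $K=k$ being trivial. If $E$ has depth $1$, then the subspaces $V_E$ and $W_E$ of $K_E$ again satisfy (2), and $[K_E:E]<[K:k]$. Hence $V_E\sim W_E$. Thus (3) holds, and therefore so does (1).
\end{proof}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Maintheorem}]
Similar forms are clearly Vishik equivalent. Conversely, let $\phi$ and $\psi$ be Vishik equivalent totally singular forms over $F$. Each is the sum of an anisotropic form and a zero form of dimension $\witti{0}{\phi}=\witti{0}{\psi}$, so we may assume that both are anisotropic. Let $k=F^2$, and let $K\subseteq F$ be a finite extension of $k$ containing $D(\phi)$ and $D(\psi)$. By \eqref{eqdictionary}, these two subspaces satisfy condition (2) of Theorem \ref{Thmsubspaces}. Hence $D(\psi)=\lambda D(\phi)=D(\lambda\phi)$ for some $\lambda\in F^*$, and so $\psi\simeq\lambda\phi$.
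\end{proof}

We end with a consequence for arbitrary quadratic forms in characteristic 2. The restriction of such a form to the radical of its polar form is totally singular, and is called its \emph{quasilinear part}. The isotropy index of the quasilinear part is called the \emph{defect}. Following \cite{Zemkova}, two forms of the same dimension are Vishik equivalent if, over every field extension, they have the same defect and split off the same number of hyperbolic planes.

\begin{corollary}
Vishik equivalent quadratic forms over a field of characteristic $2$ have similar quasilinear parts.
\begin{proof}
Over an algebraic closure, the number of hyperbolic planes is half the rank of the polar form. The two quasilinear parts therefore have the same dimension. They are Vishik equivalent by the condition on defects, and Theorem \ref{Maintheorem} applies.
\end{proof}
\end{corollary}

\end{document}
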